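\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\begin{center}
{\Large\bf Congruences Modulo Powers of $2$ for Ranks, Cranks\\[4pt]
and Modular Forms of Half-Integral Weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
The symmetrized moments $\eta_{2k}(n)$ and $\mu_{2k}(n)$ of ranks and cranks count marked Durfee symbols and marked Dyson symbols. They are known to satisfy congruences on special arithmetic progressions. In this paper, we prove that they are congruent to each other modulo any given power of $2$ for almost all $n$. In particular, the spt-function of Andrews is almost always divisible by any given power of $2$. The proof rests on an extension of Serre's divisibility theorem to half-integral weight: almost all coefficients of a holomorphic modular form of half-integral weight with integer coefficients are divisible by $2^a$. Unless the exceptions lie in finitely many square classes, we determine their number up to $X$ within a power of $\log\log X$. As a further consequence, we prove Mahlburg's conjecture that the number of overpartitions of $n$ is almost always divisible by $2^a$.

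\section{Introduction}

Ramanujan's congruences for the partition function $p(n)$ are explained by the rank of Dyson \cite{Dyson} and the crank of Andrews and Garvan \cite{AG}. Let $N(m,n)$ and $M(m,n)$ be the numbers of partitions of $n$ with rank $m$ and with crank $m$. As usual, the values $M(m,1)$ are adjusted so that
\begin{equation}\label{crank}
\sum_{n\ge0}\sum_mM(m,n)x^mq^n=\prod_{n\ge1}\frac{1-q^n}{(1-xq^n)(1-q^n/x)}.
\end{equation}
We write $N(i,t;n)$ and $M(i,t;n)$ for the sums of these numbers over $m\equiv i\pmod t$. The symmetrized moments
\[
\eta_{2k}(n)=\sum_m\binom{m+k-1}{2k}N(m,n),\qquad
\mu_{2k}(n)=\sum_m\binom{m+k-1}{2k}M(m,n)
\]
are due to Andrews \cite{Andrews07} and Garvan \cite{Garvan11}. Andrews proved that $\eta_{2k}(n)$ counts $(k+1)$-marked Durfee symbols, and Chen, Ji and Shen \cite{CJS} proved that $\mu_{2k}(n)$ counts $(k+1)$-marked Dyson symbols.

For a prime $p\ge5$, Bringmann, Garvan and Mahlburg \cite{BGM} found infinitely many progressions on which $\eta_{2k}(n)$ is divisible by $p^a$. Building on a theorem of Mahlburg \cite{Mahlburg05}, Chen, Ji and Shen did the same for $\mu_{2k}(n)$ when $k\le(p-1)/2$. The prime $2$ is outside the scope of these results. Indeed, $\mu_2(n)=np(n)$, and Radu \cite{Radu} showed that there is no progression on which $p(n)$ is always even. Each parity of $p(n)$ is expected to occur half of the time; see Wang \cite{Wang} for recent progress.

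The difference
\[
\spt_k(n)=\mu_{2k}(n)-\eta_{2k}(n)
\]
is Garvan's higher-order spt-function \cite{Garvan11}, and $\spt(n)=\spt_1(n)$ is the total number of smallest parts in the partitions of $n$ \cite{Andrews08}. By the work of Folsom and Ono \cite{FO} and of Andrews, Garvan and Liang \cite{AGL}, $\spt(n)$ is odd exactly when $24n-1=p^{4j+1}s^2$ with a prime $p\equiv23\pmod{24}$ not dividing $s$. Garvan \cite{Garvan13} obtained Hecke-type congruences for $\spt(n)$ modulo $72$.

In this paper, we treat all powers of $2$ and all $k$. Let $\omega^*(n)$ be the number of odd primes that divide $n$ to an odd power. We show in Corollary \ref{cor-spt} that for given $a$, $b$ and $k$ there is an integer $r$ such that
\begin{align}
\mu_{2k}(n)&\equiv\eta_{2k}(n)\pmod{2^a},\label{i1}\\
M(i,2^b;n)&\equiv N(i,2^b;n)\pmod{2^a}\quad\text{for every } i,\label{i2}
\end{align}
whenever $\omega^*(24n-1)\ge r$. Hence these congruences hold for all $n\le X$ with $O(X(\log\log X)^{r-1}/\log X)$ exceptions.

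Behind these congruences lies a general property of modular forms. Serre \cite{Serre76} proved that almost all coefficients of a holomorphic form of integral weight with integer coefficients are divisible by any given integer. Refinements are due to Ono and Taguchi \cite{OT}, Nicolas and Serre \cite{NS}, and Bella\"iche and Soundararajan \cite{BS}. In half-integral weight the statement fails modulo $3$, as is shown by class numbers of imaginary quadratic fields \cite{NH}. We prove in Theorem \ref{thm-serre} that it holds modulo every power of $2$. More precisely, let $\sum c(n)q^n$ be a holomorphic form of half-integral weight, of any level and character, with integer coefficients. Then either the integers $n$ with $2^a\nmid c(n)$ lie in finitely many square classes, or
\begin{equation}\label{i3}
\frac{X}{(\log X)^\alpha}\ll\#\{n\le X: 2^a\nmid c(n)\}\ll\frac{X(\log\log X)^h}{(\log X)^\alpha}
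\end{equation}
for some rational $\alpha\in(0,1]$ and some integer $h$.

Let $\overline p(n)$ be the number of overpartitions of $n$. Mahlburg \cite{Mahlburg04} proved that $\overline p(n)$ is almost always divisible by $64$, and conjectured the same for every power of $2$. Kim \cite{Kim} settled the modulus $128$. We prove the conjecture in Corollary \ref{cor-over}, in the stronger form that $2^a\mid\overline p(n)$ as soon as $\omega^*(n)$ is large enough.

The model for such statements is the genus theory of Gauss. For twisted $L$-values there are related bounds obtained by the method of Zhao \cite{Zhao}, but our proof makes no use of $L$-functions. As in Ono and Skinner \cite{OS}, we start from the congruence $\theta=\sum_{n\in\Z}q^{n^2}\equiv1\pmod2$, which turns a form of half-integral weight into one of integral weight modulo $2$. We then pass to a subseries with even coefficients, divide by $2$, and repeat. Each step raises the level by primes that depend on $n$. The main point is that the Hecke operators met along the way take a number of values bounded in terms of how many primes have been added, regardless of their size.

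\section{Hecke operators in characteristic $2$}

In this section, we prove the vanishing theorem from which the other results are derived.

Let $\OO$ be the localization of the ring of integers of a number field at a prime above $2$, with uniformizer $\pi$ and residue field $\F$. Fix a positive multiple $L$ of $4$, an even character $\chi$ modulo $L$ with values in $\OO$, and an integer $\lambda$. We denote by $M_{\lambda+1/2}(L,\chi;\OO)$ the module of holomorphic forms of weight $\lambda+1/2$, level $L$ and character $\chi$ with coefficients in $\OO$. It is finitely generated, since a form is determined by a bounded number of its coefficients.

For a series $f$ in $q=e^{2\pi iz}$, let $c_f(n)$ be the coefficient of $q^n$, with $c_f(n)=0$ for $n\notin\Z$. For a prime $p\nmid L$, define $f|T(p^2)$ by
\begin{equation}\label{hecke}
c_{f|T(p^2)}(n)=c_f(p^2n)+\chi(p)\leg{(-1)^\lambda n}{p}p^{\lambda-1}c_f(n)+\chi(p)^2p^{2\lambda-1}c_f(n/p^2).
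\end{equation}
For a squarefree $d$ prime to $L$, let $f|S_d$ be the sum of those terms $c_f(n)q^n$ in which every prime factor of $d$ divides $n$ exactly once. The operators $T(p^2)$ commute with each other, and $T(p^2)$ commutes with $S_d$ when $p\nmid d$. In terms of the usual operators, $S_p=U_pV_p-U_{p^2}V_{p^2}$. By Shimura \cite[Section 1]{Shimura}, $T(p^2)$ preserves $M_{\lambda+1/2}(L,\chi;\OO)$, and $S_d$ maps it into $M_{\lambda+1/2}(Ld^3,\chi;\OO)$.

We call a finite $\OO$-submodule $W$ of $(\OO/\pi^a)[[q]]$ \emph{admissible} if it has the following properties:
\begin{itemize}
\item[(1)] $W$ is stable under $T(p^2)$ for every prime $p\nmid L$.
\item[(2)] For every $f\in W$ and every prime $p\nmid L$, the series $f|S_p$ is the reduction of a form in some $M_{\lambda'+1/2}(L',\chi;\OO)$, where $L'$ is a multiple of $L$ with the same prime factors as $Lp$.
\end{itemize}
For example, the reduction of $M_{\lambda+1/2}(L,\chi;\OO)$ is admissible, and so is each of its submodules satisfying (1). Condition (2) is weak enough to allow the mock modular form of Section 4.

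\begin{thm}\label{thm-main}
Let $W$ be admissible, and let $\PP$ be the set of primes $p\nmid L$ such that $T(p^2)$ is nilpotent on $W$. There is an integer $r$ such that $c_f(n)=0$ for every $f\in W$ and every $n\ge1$ which is divisible to an odd power by at least $r$ primes of $\PP$.
\end{thm}

The proof depends on the fact that $T(p^2)$ has a square root in characteristic $2$. For $g\in\F[[q]]$ and $p\nmid L$, define $g|T_p$ by
\[
c_{g|T_p}(n)=c_g(pn)+\chi(p)c_g(n/p).
\]
Let $\epsilon(n)$ be $1$ if $p\mid n$ and $0$ otherwise. The coefficient of $q^n$ in $g|T_p^2$ is
\[
c_g(p^2n)+\chi(p)(1+\epsilon(n))c_g(n)+\chi(p)^2c_g(n/p^2).
\]
Since $1+\epsilon(n)\equiv\leg{\pm n}{p}\pmod2$ and $p$ is odd, we obtain
\begin{equation}\label{root}
T_p^2=T(p^2)\quad\text{on }\F[[q]].
\end{equation}
For a squarefree $u$ prime to $L$, put $T_u=\prod_{p\mid u}T_p$. Then
\begin{equation}\label{Tu}
c_{g|T_u}(n)=c_g(un)\quad\text{if }\gcd(n,u)=1.
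\end{equation}

Suppose that $g\in\F[[q]]$ is the reduction of a form in $M_{\lambda'+1/2}(L',\chi;\OO)$, where $L\mid L'$. Consider the smallest $\F$-space that contains $g$ and is stable under the $T_p$ with $p\nmid L'$. Let $A(g)$ be the commutative $\F$-algebra generated by these operators on this space. Put $G=\mathrm{Gal}(\overline\Q/\Q)$, and regard $\chi$ as a character of $G$. We need the following standard consequence of the existence of Galois representations \cite{Deligne,DS}.

\begin{thm}[Deligne, Deligne--Serre]\label{thm-galois}
The algebra $A(g)$ is finite. There is a locally constant class function $t\colon G\to A(g)$, unramified at the primes $p\nmid L'$, such that $t(\Fr_p)=T_p$ for these primes, $t(1)=0$, and
\begin{equation}\label{trace}
t(\sigma)t(\tau)=t(\sigma\tau)+\chi(\tau)t(\sigma\tau^{-1})\qquad(\sigma,\tau\in G).
\end{equation}
\end{thm}

We include the deduction for the reader's convenience.

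\begin{proof}[Proof of Theorem \ref{thm-galois}]
Multiplying by $\theta$, we see that $g$ is the reduction of a form of weight $\lambda'+1$ and level $L'$ whose character is congruent to $\chi$ modulo $2$. The Hecke operators at $p\nmid L'$ on this space reduce to the operators $T_p$. So $A(g)$ is a quotient of the $\OO$-algebra $\mathbb T$ that they generate, and is finite.

The space has a basis of eigenforms for $\mathbb T$. Each eigenform has two-dimensional $2$-adic representations of $G$ unramified outside $L'$, which are reducible in the Eisenstein case. Their traces together define a continuous class function with values in a product of $2$-adic fields. This product contains the $\pi$-adic completion of $\mathbb T$ as a closed subring. The value at $\Fr_p$ is the $p$-th Hecke operator, so all values lie in this subring by the Chebotarev density theorem. Let $t$ be the image of this function in $A(g)$. Then $t(1)=2=0$. The determinants reduce to $\chi$, so \eqref{trace} follows from the identity $Y+\det(Y)Y^{-1}=\mathrm{tr}(Y)I$ for invertible $2\times2$ matrices.
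\end{proof}

Now fix an admissible module $W$. Let $f\in W$, let $d$ be a product of $s\ge1$ distinct primes not dividing $L$, and suppose that $f|S_d\equiv0\pmod{\pi^j}$ with $0\le j<a$. We call
\[
g=\pi^{-j}(f|S_d)\bmod\pi
\]
a \emph{layer of length $s$}. By condition (2), $f|S_d$ is the reduction of a holomorphic form whose level has the same prime factors as $Ld$. This form is divisible by $\pi^j$, so Theorem \ref{thm-galois} applies to $g$. The next theorem gives a bound that does not depend on the size of $d$.

\begin{thm}\label{thm-bound}
For each $s\ge1$ there is an integer $B(s)$, depending only on $W$ and $s$, with the following property. For every layer $g$ of length $s$, the operators $T_p$ with $p\nmid Ld$ take at most $B(s)$ distinct values in $A(g)$.
\end{thm}

\begin{proof}
Let $R$ be the finite $\OO$-algebra generated by the $T(p^2)$ on $W$, and let $R_d$ be the subalgebra generated by those with $p\nmid Ld$. A polynomial in the latter operators that vanishes on $W$ annihilates $f|S_d$, and hence $g$. By \eqref{root}, there is a homomorphism
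\begin{equation}\label{hom}
R_d\longrightarrow A(g),\qquad T(p^2)\longmapsto T_p^2.
\end{equation}
Let $I$ be its kernel, and let $t$ be the function attached to $g$ in Theorem \ref{thm-galois}.

By the Chebotarev density theorem, $\sigma\mapsto t(\sigma)^2$ takes its values in the image of \eqref{hom}. We may therefore view it as a locally constant class function $G\to R_d/I$. Its value at $\Fr_p$ is $T(p^2)\bmod I$ for all but finitely many $p$, so it is determined by the pair $(R_d,I)$. Since $R$ is finite, only finitely many pairs occur as $g$ runs over all layers. Hence there is one finite Galois extension $K/\Q$, depending only on $W$, through which $\chi$ and all these functions factor. Put $H=\mathrm{Gal}(\overline\Q/K)$.

For $\tau\in H$ we have $\chi(\tau)=1$ and $t(\tau)^2=t(1)^2=0$. Taking $\sigma=\tau$ in \eqref{trace} gives $t(\tau^2)=0$. Applying \eqref{trace} to $\sigma\tau^2$ and $\tau^2$, we find that
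\begin{equation}\label{four}
t(\sigma\tau^4)=t(\sigma)\qquad(\sigma\in G,\ \tau\in H).
\end{equation}
Let
\[
H_0=\{\tau\in H: t(\sigma\tau)=t(\sigma)\text{ for all }\sigma\in G\}.
\]
As $t$ is a locally constant class function, $H_0$ is an open normal subgroup of $G$. By \eqref{four}, the finite group $H/H_0$ has exponent dividing $4$. It is the Galois group of an extension of $K$ which is unramified at all finite primes not dividing $Ld$.

By the Burnside basis theorem, the least number of generators of the $2$-group $H/H_0$ is the rank of its largest elementary abelian quotient. By Kummer theory, this rank is at most the dimension of the subgroup of $K^\times/K^{\times2}$ whose elements have even valuation at all primes not dividing $Ld$. By the $S$-unit theorem, this dimension is at most
\[
h_K+[K:\Q](1+s_0+s),
\]
where $h_K$ is the class number of $K$ and $s_0$ is the number of prime factors of $L$. Sanov \cite{Sanov} proved that the order of a group of exponent $4$ is bounded in terms of its number of generators. So $|G/H_0|$ is bounded in terms of $K$, $L$ and $s$. Since $t$ factors through $G/H_0$, the theorem follows.
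\end{proof}

With this bound in hand, we can gain one power of $\pi$ at a time.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $e\ge1$ such that $T(p^2)^e=0$ on $W$ for all $p\in\PP$. This is possible because $W$ is finite. Put
\[
r_0=1,\qquad r_{j+1}=r_j+2eB(r_j).
\]
We claim that for $0\le j\le a$, for $f\in W$ and for every product $d$ of $r_j$ distinct primes of $\PP$,
\begin{equation}\label{claim}
f|S_d\equiv0\pmod{\pi^j}.
\end{equation}
There is nothing to prove for $j=0$. Assume \eqref{claim} for some $j<a$, and take $r_{j+1}$ distinct primes of $\PP$. Let $d$ be the product of $r_j$ of them, and form the layer $g=\pi^{-j}(f|S_d)\bmod\pi$. By Theorem \ref{thm-bound}, among the remaining $2eB(r_j)$ primes there are $2e$, say $p_1,\ldots,p_{2e}$, whose operators coincide in $A(g)$. With $u=p_1\cdots p_{2e}$, the homomorphism \eqref{hom} yields
\[
g|T_u=g|(T_{p_1}^2)^e=0.
\]
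By \eqref{Tu}, this gives $g|S_u=0$, that is, $f|S_{du}\equiv0\pmod{\pi^{j+1}}$. The operators $S_p$ for the unused primes only delete terms. This proves the claim for $j+1$.

Set $r=r_a$ and fix $r$ primes of $\PP$. We show, by induction on $n$, that $c_f(n)=0$ for all $f\in W$ if each of these primes divides $n$ to an odd power. If each divides $n$ exactly once, this is \eqref{claim}. Otherwise $p^3\mid n$ for one of them, and \eqref{hecke} gives
\[
c_f(n)=c_{f|T(p^2)}(n/p^2)-\chi(p)^2p^{2\lambda-1}c_f(n/p^4).
\]
Each term on the right vanishes, either by induction or because its index is not an integer.
\end{proof}

\section{A divisibility theorem in half-integral weight}

In this section, we deduce \eqref{i3} from Theorem \ref{thm-main} and apply it to overpartitions.

Fix $a\ge1$, and let $\nu_f(X)$ be the number of $1\le n\le X$ with $c_f(n)\not\equiv0\pmod{\pi^a}$. We say that $f$ is \emph{thin} if $c_f(n)\equiv0\pmod{\pi^a}$ whenever some prime $p\nmid L$ divides $n$ to an odd power. In that case the remaining indices are squares times divisors of $L$, so that $\nu_f(X)=O(\sqrt X)$.

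\begin{thm}\label{thm-serre}
Let $f\in M_{\lambda+1/2}(L,\chi;\OO)$. If $f$ is not thin, then there are a rational number $\alpha\in(0,1]$ and an integer $h\ge0$ such that, for large $X$,
\[
\frac{X}{(\log X)^\alpha}\ll\nu_f(X)\ll\frac{X(\log\log X)^h}{(\log X)^\alpha}.
\]
If $L$ is a power of $2$, then $\alpha=1$, and there is an integer $r$ such that $c_f(n)\equiv0\pmod{\pi^a}$ whenever $\omega^*(n)\ge r$.
\end{thm}

We first record a counting estimate. Let $\PP$ be a set of primes such that
\begin{equation}\label{mertens}
\sum_{p\le X,\ p\in\PP}\frac1p=\alpha\log\log X+O(1),
\end{equation}
and let $\omega_\PP(n)$ be the number of primes of $\PP$ that divide $n$ to an odd power. For $y=1/\log\log X$ and large $X$, the function $y^{\omega_\PP(n)}$ is multiplicative with values in $[0,1]$. The standard upper bound for such functions \cite[Theorem 01]{HT} gives
\[
\sum_{n\le X}y^{\omega_\PP(n)}\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{y^{\omega_\PP(p)}}p\Big)\ll\frac X{(\log X)^\alpha}.
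\]
Consequently,
\begin{equation}\label{count}
\#\{n\le X:\omega_\PP(n)<r\}\ll\frac{X(\log\log X)^{r-1}}{(\log X)^\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-serre}]
Let $W$ be the admissible module generated by $f\bmod\pi^a$ under the $T(p^2)$. The algebra generated by these operators on $W$ is a product of finite local rings. Its idempotents give decompositions $W=\bigoplus W_i$ and $f\equiv\sum f_i\pmod{\pi^a}$. Here $W_i$ is admissible, and the form $f_i$ is obtained from $f$ by a polynomial in the $T(p^2)$. By \eqref{hecke}, $c_{f_i}(n)$ is a linear combination over $\OO$ of the $c_f(\rho n)$, with $\rho$ in a fixed finite set of positive rationals. Hence, for some constant $C$,
\begin{equation}\label{compare}
\nu_f(X)\le\sum_i\nu_{f_i}(X),\qquad \nu_{f_i}(X)\le C\nu_f(CX).
\end{equation}
On $W_i$, each $T(p^2)$ is either nilpotent or invertible. Let $\PP_i$ be the set of primes of the first kind.

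Suppose that $f_i$ is not thin, and choose $n_0$ with $c_{f_i}(n_0)\not\equiv0\pmod{\pi^a}$ that is divisible to an odd power by a prime not dividing $L$. By quadratic reciprocity and Dirichlet's theorem, there is a prime $\ell\nmid Ln_0$ such that $\leg{n_0}\ell=-1$ and $\leg p\ell=1$ for all primes $p\mid L$. The series
\[
f_i^-=\sum_{\leg n\ell=-1}c_{f_i}(n)q^n
\]
is a combination of twists of $f_i$, and lies in $M_{\lambda+1/2}(L\ell^2,\chi;\OO)$. Let $\pi^j$ be the exact power of $\pi$ dividing it. Then $j<a$, and $g=\pi^{-j}f_i^-\bmod\pi$ is nonzero.

For $p\nmid L\ell$, the operator $T(p^2)$ commutes with the passage from $f_i$ to $f_i^-$. Some power of it annihilates $f_i\bmod\pi^a$ if $p\in\PP_i$, and some power fixes $f_i\bmod\pi^a$ otherwise. By \eqref{root}, the element $T_p=t(\Fr_p)$ of $A(g)$ is nilpotent in the first case and invertible in the second. Thus, apart from $\ell$, membership in $\PP_i$ is determined by the Frobenius class in a finite Galois extension. The identity class belongs to $\PP_i$, since $t(1)=0$. By the Chebotarev density theorem, $\PP_i$ satisfies \eqref{mertens} with a rational number $\alpha_i\in(0,1]$. Theorem \ref{thm-main} and \eqref{count} now give
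\begin{equation}\label{upper}
\nu_{f_i}(X)\ll X(\log\log X)^h/(\log X)^{\alpha_i}
\end{equation}
for some $h$.

We next bound $\nu_{f_i}(X)$ from below. The series $g|T$ with $T\in A(g)$ are finite in number and have no constant term. So there is $C'\ge L\ell$ such that each nonzero one has a nonzero coefficient of index between $1$ and $C'$. Let $\mathcal U$ be the set of squarefree $u$, free of prime factors up to $C'$, such that $g|T_u\ne0$. By \eqref{Tu}, for each $u\in\mathcal U$ there is $n\le C'$ with $c_g(un)\neq0$. Therefore
\[
\nu_{f_i}(X)\ge\frac1{C'}\,\#\{u\in\mathcal U: u\le X/C'\}.
\]
We distinguish two cases.

\noindent Case 1: $\alpha_i<1$. The set $\mathcal U$ contains all squarefree products of primes $p>C'$ outside $\PP_i$. By Wirsing's mean value theorem \cite{Wirsing}, there are $\gg X/(\log X)^{\alpha_i}$ such products up to $X/C'$.

\noindent Case 2: $\alpha_i=1$. Suppose that $g|T_p=0$ for all $p\nmid L\ell$. Then $c_g(pn)=\chi(p)c_g(n/p)$, so $c_g(n)=0$ whenever such a prime divides $n$ to an odd power. All other integers $n$ prime to $\ell$ are quadratic residues modulo $\ell$. Hence $g=0$, a contradiction. So $t$ is not identically zero, and $\mathcal U$ contains a positive proportion of the primes.

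In both cases $\nu_{f_i}(X)\gg X/(\log X)^{\alpha_i}$. If $f$ is not thin, then some $f_i$ is not thin. Let $\alpha$ be the least $\alpha_i$ for such $f_i$. The first assertion follows from \eqref{compare} and \eqref{upper}.

Finally, let $L$ be a power of $2$. Tate \cite{Tate} proved that a continuous representation $G\to\mathrm{SL}_2(\overline\F_2)$ unramified outside $2$ has trace zero. A character modulo $L$ has order a power of $2$, and so reduces to $1$. It follows that the Hecke eigenvalues at odd primes in integral weight and level $L$ reduce to zero. Multiplying by $\theta$ and using \eqref{root}, we see that every $T(p^2)$ is nilpotent on $M_{\lambda+1/2}(L,\chi;\OO)$ modulo $\pi$, and hence modulo $\pi^a$. So $\alpha=1$, and Theorem \ref{thm-main} applies to $W$ with $\PP$ the set of all odd primes.
\end{proof}

Mahlburg's conjecture is a special case of this theorem.

\begin{cor}\label{cor-over}
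For every $a\ge1$ there is an integer $r$ such that $\overline p(n)\equiv0\pmod{2^a}$ whenever $\omega^*(n)\ge r$. For $a\ge4$,
\[
\frac X{\log X}\ll\#\{n\le X:2^a\nmid\overline p(n)\}\ll\frac{X(\log\log X)^{r-1}}{\log X}.
\]
\end{cor}

\begin{proof}
We have
\[
\sum_{n\ge0}(-1)^n\overline p(n)q^n=\theta^{-1}\equiv\theta^{2^a-1}\pmod{2^a},
\]
and $\theta^{2^a-1}$ is a holomorphic form of half-integral weight and level $4$. It is not thin for $a\ge4$, since $\overline p(3)=8$. Now apply Theorem \ref{thm-serre} and \eqref{count}.
\end{proof}

As another example, Theorem \ref{thm-serre} applies to the theta series of every positive definite integral quadratic form in an odd number of variables. The number of representations of $n$ by such a form is therefore divisible by $2^a$ for almost all $n$.

\section{Congruences for $\mu_{2k}(n)-\eta_{2k}(n)$}

In this section, we compare the rank with the crank. The comparison holds for every weight function that is continuous on the ring $\Z_2$ of $2$-adic integers.

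\begin{thm}\label{thm-rc}
Let $w\colon\Z_2\to\Z_2$ be continuous and let $a\ge1$. There is an integer $r$ such that
\[
\sum_mw(m)M(m,n)\equiv\sum_mw(m)N(m,n)\pmod{2^a}
\]
for all $n\ge1$ with $\omega^*(24n-1)\ge r$.
\end{thm}

Take for $w(m)$ the binomial coefficient $\binom{m+k-1}{2k}$, or the indicator function of a residue class modulo $2^b$. Together with \eqref{count}, this gives the following consequence.

\begin{cor}\label{cor-spt}
For positive integers $a$, $b$ and $k$, there is an integer $r$ such that \eqref{i1} and \eqref{i2} hold whenever $\omega^*(24n-1)\ge r$. In particular,
\[
\#\{n\le X:2^a\nmid\spt_k(n)\}\ll\frac{X(\log\log X)^{r-1}}{\log X}.
\]
\end{cor}

For $k=1$ the power of $\log X$ is best possible, since $\spt(n)$ is odd when $24n-1$ is prime.

From now on $\OO=\Z_{(2)}$, $\pi=2$, $L=576$ and $\chi=\leg{12}{\cdot}$. Let $\eta(z)$ be the Dedekind eta function, let $\Delta=\eta^{24}$, and let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$. For even $\kappa$, let $Y_\kappa$ be the set of series $g(24z)/\eta(24z)$, where $g$ is a cusp form of weight $\kappa$ on $\SL$ with coefficients in $\OO$. This is a submodule of $M_{\kappa-1/2}(576,\chi;\OO)$, and it is stable under the $T(p^2)$ with $\lambda=\kappa-1$; see \cite{Garvan10,Yang}. To prove Theorem \ref{thm-rc}, we treat first $Y_\kappa$ and then the spt-function. The next statement is a known property of powers of $\eta$ modulo $2$, see \cite{CMM}, and we give a short proof.

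\begin{thm}\label{thm-nil}
For every prime $p\ge5$, the operator $T(p^2)$ is nilpotent on $Y_\kappa$ modulo $2^a$.
\end{thm}

\begin{proof}
It suffices to take $a=1$. Let $D$ be the reduction of $\eta(24z)$ modulo $2$, which is also the reduction of $\eta(3z)^8$. Since $E_4\equiv E_6\equiv1\pmod2$, the reduction of $Y_\kappa$ is spanned by powers $D^k$ with $k$ prime to $6$.

The form $\eta^{8k}$ has weight $4k$ and a cubic character on $\SL$. The $p$-th Hecke operator raises this character to the $p$-th power. So it sends $\eta(3z)^{8k}$ to $\eta(3z)^{8i}g(3z)$, where $i\in\{1,2\}$ and $g$ is a form of weight $4k-4i$ on $\SL$ with integer coefficients. Hence $D^k|T_p$ is a polynomial in $D$ of degree at most $k$. The exponents of $q$ in $D^l$ are congruent to $l$ modulo $24$, so only powers $D^l$ with $l\equiv pk\pmod{24}$ occur.

Taking the coefficient of $D^k$ in $D^k|T$ thus defines a homomorphism $A(D^k)\to\F_2$. Composing it with the function of Theorem \ref{thm-galois}, we get a function $t\colon G\to\F_2$ that satisfies \eqref{trace} with $\chi=1$. It vanishes outside the subgroup $H$ that fixes the $24$-th roots of unity. Let $G_0$ be the normal subgroup of those $\tau$ for which $t(\sigma\tau)=t(\sigma)$ for all $\sigma$. By \eqref{trace}, $\tau^2\in G_0$ for every $\tau\notin H$.

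Let $\sigma\in H$. For $\tau\notin H$ we have $\tau^2=(\sigma\tau)^2=1$ in $G/G_0$, so conjugation by $\tau$ inverts $\sigma$ in this group. As $H$ has index $8$, we can choose $\tau_1,\tau_2$ with $\tau_1,\tau_2,\tau_1\tau_2\notin H$. Then $\tau_1\tau_2$ both fixes and inverts $\sigma$, whence $\sigma^2\in G_0$. It follows that $t(\sigma)^2=t(\sigma^2)=t(1)=0$. Thus $t=0$, and every $T_p$ lowers the degree in $D$. The theorem follows from \eqref{root}.
\end{proof}

The generating function of $\spt(n)$ is not modular. We use its completion, found by Bringmann \cite{Bringmann}, in the form given in \cite{Ono,AA}. Put
\[
\mathcal S(z)=\sum_{n\ge1}\spt(n)q^{n-1/24},\qquad \mathcal A(z)=\mathcal S(z)-\frac{E_2(z)}{12\eta(z)}.
\]

\begin{thm}[Bringmann, Ono]\label{thm-BO}
There is a function
\[
\widehat{\mathcal A}(z)=\mathcal A(z)+\sum_{l\ge1}\beta_l(\mathrm{Im}\,z)\,q^{-l^2/24},
\]
in which the sum decays exponentially as $\mathrm{Im}\,z\to\infty$, such that $\eta\widehat{\mathcal A}$ transforms with weight $2$ under $\SL$. Moreover, for $\lambda=1$ and every prime $p\ge5$,
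\[
\mathcal A(24z)|T(p^2)-\chi(p)(1+p)\mathcal A(24z)=\frac{\psi(24z)}{\eta(24z)},
\]
where $\psi$ is a weakly holomorphic form of weight $2$ on $\SL$.
\end{thm}

Both $\mathcal A$ and $E_2/\eta$ have a pole at infinity, and the two poles cancel in $\mathcal S$. This cancellation is useful because $E_2$ is a $2$-adic modular form of weight $2$. Explicitly, by Serre \cite[Section 2.1]{Serre73}, there is a holomorphic form $\widetilde E$ on $\SL$, with coefficients in $\OO$ and of some weight $\kappa$, such that
\begin{equation}\label{E2}
\widetilde E\equiv E_2\pmod{2^{a+2}},\qquad \kappa\equiv2\pmod{2^{a+2}}.
\end{equation}
We put $\mathcal E=E_4^{(\kappa-2)/4}$. This form has weight $\kappa-2$ and is congruent to $1$ modulo $2^{a+2}$.

\begin{thm}\label{thm-adm}
With $\kappa$ as in \eqref{E2}, let $W$ be the reduction of $\OO\,\mathcal S(24z)+Y_\kappa$ modulo $2^a$. Then $W$ is admissible for $\lambda=1$, and every $T(p^2)$ with $p\ge5$ is nilpotent on $W$.
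\end{thm}

\begin{proof}
We begin with condition (1). The operators \eqref{hecke} for $\lambda=1$ and $\lambda=\kappa-1$ agree modulo $2^a$, so the reduction of $Y_\kappa$ is stable. We claim that
\begin{equation}\label{defect}
\mathcal S(24z)|T(p^2)-\chi(p)(1+p)\mathcal S(24z)
\end{equation}
is congruent modulo $2^a$ to an element of $Y_\kappa$.

Let $\delta=q\,d/dq$, so that $E_2(24z)/\eta(24z)=-\delta(1/\eta(24z))$. Write $T'(p^2)$ for the operator \eqref{hecke} with $\lambda=-1$. A comparison of coefficients shows that
\[
(\delta f)|T(p^2)=p^2\,\delta\big(f|T'(p^2)\big).
\]
By Atkin \cite{Atkin}, $T'(p^2)$ sends $1/\eta(24z)$ to $\varphi(24z)/\eta(24z)$, where $\varphi$ is weakly holomorphic of weight $0$ on $\SL$. Note that $\delta\varphi$ is weakly holomorphic of weight $2$. Combining these facts with Theorem \ref{thm-BO}, we find that \eqref{defect} equals $\xi(24z)/\eta(24z)$, where
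\[
12\xi=\psi_2+E_2\psi_0.
\]
Here $\psi_2$ and $\psi_0$ are weakly holomorphic forms of weights $2$ and $0$ on $\SL$ with coefficients in $\OO$. On the other hand, $\xi\in q\OO[[q]]$, because \eqref{defect} has coefficients in $\OO$ and only positive exponents.

The function $(\mathcal E\psi_2+\widetilde E\psi_0)/12$ is weakly holomorphic of weight $\kappa$ and is congruent to $\xi$ modulo $2^a$. So its coefficients of nonpositive index are divisible by $2^a$. For each $i\ge0$ there is a weakly holomorphic form $q^{-i}+\cdots$ of weight $\kappa$ with integer coefficients. Subtracting a combination of these with coefficients in $2^a\OO$, we obtain a cusp form congruent to $\xi$. This proves the claim. Since $1+p$ is even, the claim and Theorem \ref{thm-nil} also show that $T(p^2)$ is nilpotent on $W$.

We turn to condition (2). Let $Q=2^a$ and
\[
E(z)=\frac{E_2(z)-QE_2(Qz)}{1-Q},\qquad
F(z)=\widehat{\mathcal A}(z)+\frac{E(z)}{12\eta(z)}.
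\]
Then $E$ is a holomorphic form of weight $2$ on $\Gamma_0(Q)$, and $E-E_2\in24Q\,q\OO[[q]]$. So the holomorphic part of $F$ has only positive exponents, and it is congruent to $\mathcal S$ modulo $2^a$. Since $\eta F$ has weight $2$ on $\Gamma_0(Q)$, the function $F$ decays at infinity and at every rational cusp whose denominator is divisible by $Q$. Call these cusps good.

Fix $p\ge5$. Let $F_p$ be the sum of the terms of $F$ involving $q^{n/24}$ with $n$ exactly divisible by $p$. It is a linear combination of the translates $F(z+24b/p^2)$ with $b\in\Z$. These translations permute the good cusps, so $F_p$ decays at all of them. No integer $-l^2$ is exactly divisible by $p$, so $F_p$ is holomorphic on the upper half-plane. Thus $F_p(24z)=F(24z)|S_p$ is a weakly holomorphic form of weight $3/2$, level $576Qp^3$ and character $\chi$.

As in Treneer \cite{Treneer}, we remove the remaining poles with an eta quotient. The form $\Phi(z)=\Delta(z)^Q/\Delta(Qz)$ has weight $12(Q-1)$ on $\Gamma_0(Q)$ and is congruent to $1$ modulo $2$. Its order at a cusp with denominator $c$ is a positive multiple of $Q^2-\gcd(c,Q)^2$. So $\Phi$ is holomorphic, and it vanishes at every cusp that is not good. For a sufficiently large $v\ge a$, the product $F_p(24z)\Phi(24z)^{2^v}$ is therefore a holomorphic form congruent to $\mathcal S(24z)|S_p$ modulo $2^a$.

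The weight of this form differs from $\kappa-1/2$ by a multiple of $2^{a+2}$. The two weights can be made equal by multiplying by a power of $E_4^{2^a}$, which changes nothing modulo $2^a$. Hence condition (2) holds for every element of $W$.
\end{proof}

To pass from $\spt(n)$ to higher moments, we use the rank--crank equation of Atkin and Garvan \cite{AtG}. Define Laurent series in $u$ by
\begin{align*}
\mathcal R&=-\frac1{2\sinh(u/2)}\sum_{n\ge0}\sum_mN(m,n)e^{mu}q^{n-1/24},\\
\mathcal C&=-\frac1{2\sinh(u/2)}\sum_{n\ge0}\sum_mM(m,n)e^{mu}q^{n-1/24}.
\end{align*}
In this normalization their result reads as follows.

\begin{thm}[Atkin--Garvan]\label{thm-pde}
We have $(6\delta+\partial_u^2)\mathcal R=2\eta^2\mathcal C^3$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-rc}]
Let $\mathcal N$ be the set of series $\sum_{n\ge1}b(n)q^{n-1/24}$ with $b(n)\in\Q_2$ such that $b(n)$ tends to $0$ in $\Q_2$ as $\omega^*(24n-1)\to\infty$. This is a vector space, and it is closed under $\delta$ and under uniform $2$-adic limits. By Theorems \ref{thm-main} and \ref{thm-adm}, it contains $\mathcal S$. By Theorems \ref{thm-main} and \ref{thm-nil}, it contains $g/\eta$ for every cusp form $g$ on $\SL$ with rational coefficients.

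Let $\mathcal Q_{2i}$ be the part of weight $2i$ in $\Q[E_2,E_4,E_6]$. We claim that
\begin{equation}\label{quasi}
\phi/\eta\in\mathcal N\quad\text{if $\phi\in\mathcal Q_{2i}$ has constant term zero.}
\end{equation}
We may assume that $\phi$ is a polynomial with integer coefficients. Given $a$, replace each factor $E_2^l$ in $\phi$ by $\widetilde E^{\,l}\mathcal E^{i-l}$. The result is a modular form of weight $i\kappa$ congruent to $\phi$ modulo $2^a$. Its constant term is divisible by $2^a$, and can be removed by subtracting a multiple of a monomial in $E_4$ and $E_6$. Hence $\phi$ is a uniform limit of cusp forms, and \eqref{quasi} follows.

Taking logarithms in \eqref{crank}, we get
\[
\mathcal C=-\frac1{u\eta}\exp\Big(-\sum_{i\ge1}\frac{B_{2i}E_{2i}}{2i\,(2i)!}\,u^{2i}\Big),
\]
where $B_{2i}$ is a Bernoulli number and $E_{2i}$ is the normalized Eisenstein series of weight $2i$. So the coefficient of $u^{2i-1}$ in $\mathcal C$ lies in $\eta^{-1}\mathcal Q_{2i}$, and that in $\eta^2\mathcal C^3$ lies in $\eta^{-1}\mathcal Q_{2i+2}$. By Ramanujan's differential equations, $\delta$ maps the first of these spaces into the second.

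Both $N(m,n)$ and $M(m,n)$ are even in $m$ and have sum $p(n)$. We may therefore write
\[
\mathcal R-\mathcal C=\sum_{i\ge1}s_iu^{2i-1},
\]
where each $s_i$ has only positive exponents of $q$. The relation $\spt(n)=\mu_2(n)-\eta_2(n)$ gives $s_1=\mathcal S$. By Theorem \ref{thm-pde},
\[
(6\delta+\partial_u^2)(\mathcal R-\mathcal C)=2\eta^2\mathcal C^3-(6\delta+\partial_u^2)\mathcal C.
\]
Comparing the coefficients of $u^{2i-1}$, we obtain
\[
6\,\delta s_i+2i(2i+1)\,s_{i+1}=\phi_i/\eta\quad\text{with }\phi_i\in\mathcal Q_{2i+2}.
\]
The left side has only positive exponents, so $\phi_i$ has constant term zero. By \eqref{quasi} and induction, every $s_i$ belongs to $\mathcal N$.

Multiplying $\mathcal R-\mathcal C$ by $2\sinh(u/2)$ and taking coefficients of powers of $u$, we conclude that
\[
\sum_{n\ge1}\Big(\sum_mw(m)\big(M(m,n)-N(m,n)\big)\Big)q^{n-1/24}\in\mathcal N
\]
for every polynomial $w$ over $\Q_2$. By Mahler's theorem, every continuous $w\colon\Z_2\to\Z_2$ is a uniform limit of such polynomials. Since the numbers $M(m,n)-N(m,n)$ are integers, the corresponding series converge uniformly as well. This completes the proof.
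\end{proof}

For example, for $n=1,4,19$ we have $24n-1=23,\ 5\cdot19,\ 5\cdot7\cdot13$, and
\[
\spt(1)=1,\qquad\spt(4)=2\cdot5,\qquad\spt(19)=2^2\cdot455.
\]
The integer $r$ produced by our proof grows very rapidly with $a$. These values raise the question whether $2^{\omega^*(24n-1)-1}$ always divides $\spt(n)$, as it would for a class number. We have not been able to decide this.

\end{document}
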